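\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\MP}{\phi^{MPCO}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{When Do the Army's Objectives Determine Its Branching Mechanism?\\
An Exact Answer under Compulsory Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greenberg, Pathak and S\"onmez characterize the US Army's multi-price cumulative
offer mechanism by five axioms, assuming that cadets may declare any branch
unacceptable. We remove this assumption. For arbitrary priorities, capacities,
price policies and requirements to list branches, the axioms determine the
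mechanism if and only if the market contains no \emph{trap}, a configuration
that can be verified in polynomial time. Their theorem is a special case. If
cadets must list every branch and are as numerous as the positions, uniqueness
holds under a common order of merit, but fails whenever no cadet has the lowest
priority at every branch. Deciding uniqueness is coNP-complete. One mild
efficiency axiom restores it in every market with enough positions for all
cadets.
\end{abstract}

\section{Introduction}

Suppose that an institution has agreed on its objectives, and a theorem says
that exactly one mechanism meets them. The institution then has nothing left to
decide. Such a theorem, however, depends on what participants are allowed to
report. If the actual form permits fewer reports than the model does, the
recommended mechanism keeps its good properties, but other mechanisms may
acquire them too. When do the objectives still settle the design?

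We study this question for the assignment of US Army cadets to branches.
Greenberg, Pathak and S\"onmez \cite{GPS}, henceforth GPS, model this process as
a market in which a cadet can raise her priority for some positions by paying a
higher price, namely a longer service obligation. Their main theorem states that
\emph{individual rationality}, \emph{non-wastefulness}, \emph{no priority
reversal}, \emph{enforcement of the price responsiveness policy} and
\emph{strategy-proofness} single out the \emph{multi-price cumulative offer}
(MPCO) mechanism.

\subsection{Compulsory Assignment in the Branching Process}

The uniqueness proof of GPS uses reports in which a cadet would sooner leave the
Army than serve in any branch but one. Yet the survey reproduced in their
appendix records that West Point cadets had to rank all seventeen branches. A
cadet could decline a longer obligation, but she could not decline a branch.

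We therefore give each cadet a \emph{listing requirement}. She may have to list
every branch, a minimum number of branches, certain specified branches, or
nothing at all. We obtain three results.

First, Theorem \ref{main} determines exactly which markets the characterization
holds in. The only obstruction is a \emph{trap}. Roughly, this is a group of
cadets who cannot opt out, and who can move only by displacing one another. The
markets of GPS have no traps. Neither do markets with a spare position or with a
common order of merit. In contrast, a trap exists whenever lists are complete,
cadets and positions are equally numerous, and no cadet is last at every branch.

Second, Theorem \ref{repair} supplies the missing objective. With enough
positions for everyone, it suffices to ask that the mechanism never leave all
branches oversubscribed at once.

Third, Theorem \ref{hard} shows that deciding whether the five axioms suffice is
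coNP-complete. Unless $\mathrm{P}=\mathrm{NP}$, no condition on the primitives
that is checkable in polynomial time can replace the absence of traps.

\subsection{Organization of the Paper}

Section \ref{sec:model} gives the model and the axioms. Section \ref{sec:main}
states the main theorem and relates it to earlier work. Section \ref{sec:wp}
applies it to markets like West Point's, and Section \ref{sec:end} concludes.
Proofs are in the Appendix.

\section{Model}\label{sec:model}

There are finite nonempty sets $I$ of \textbf{cadets} and $B$ of
\textbf{branches}, and \textbf{prices} $T=\{t^0<\dots<t^h\}$. We call $t^0$ the
\textbf{base price} and the others \textbf{increased prices}. Branch $b$ has
$q_b\ge1$ positions, of which at most $q_b^f\le q_b$ may carry an increased
price. Let $q_b^0=q_b-q_b^f$ and $Q=\sum_b q_b$.

\subsection{Priorities and Price Responsiveness Policies}

Each branch $b$ has a linear \textbf{baseline priority order} $\pi_b$ on $I$. It
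also has a \textbf{price responsiveness policy}, a linear order $\omega_b$ on
$I\times T$ such that
\[
(i,t)\;\omega_b\;(j,t)\iff i\;\pi_b\;j,
\qquad\text{and}\qquad
t'>t\implies (i,t')\;\omega_b\;(i,t).
\]

\subsection{Contracts, Reports and Listing Requirements}

A \textbf{contract} is a triple $(i,b,t)$. Its \textbf{cheaper versions} are the
contracts $(i,b,t')$ with $t'<t$. It \textbf{outranks} $(j,b,t')$ if
$(i,t)\,\omega_b\,(j,t')$. A set of contracts at $b$ is \textbf{feasible} if it
has at most $q_b$ elements, at most $q_b^f$ of them at increased prices. We
write $+$ and $-$ for adding and deleting one contract.

An \textbf{allocation} $X$ is a set of contracts, at most one per cadet, whose
part $X_b$ at each branch $b$ is feasible. Let $X_i$ be the contract of cadet
$i$, with $X_i=\emptyset$ if she is unassigned. Branch $b$ is \textbf{full} if
$|X_b|=q_b$.

A \textbf{report} of cadet $i$ is a linear order $\succ_i$ on her contracts and
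$\emptyset$ that puts each contract below its cheaper versions. A contract is
\textbf{acceptable} if it is above $\emptyset$, and \textbf{desired at} $X$ if
it is above $X_i$. The report \textbf{lists} $b$ if $(i,b,t^0)$ is acceptable.
We write $X\succeq Y$ if $X_i\succeq_i Y_i$ for all $i$.

A \textbf{listing requirement} for $i$ is a nonempty family $\cL_i$ of subsets
of $B$ that is closed under taking supersets. A report is \textbf{admissible} if
the set of branches it lists belongs to $\cL_i$. In particular, every report
with $\emptyset$ last is admissible. Cadet $i$ is \textbf{free} if $\cL_i=2^B$.
In GPS all cadets are free.

A \textbf{market} consists of $I$, $B$, $T$, $(q_b,q_b^f,\pi_b,\omega_b)_{b\in
B}$ and $(\cL_i)_{i\in I}$. A \textbf{profile} consists of one admissible report
for each cadet, and a \textbf{mechanism} maps profiles to allocations.

\subsection{Desiderata for Allocations and Mechanisms}

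Cadet $i$ has a \textbf{claim} on another cadet's contract $x\in X_b$ if she
desires a contract $y$ at $b$ that outranks $x$ and for which $X_b-x+y$ is
feasible.

\begin{definition}
At a given profile, an allocation $X$ satisfies
\begin{enumerate}
\item \textbf{individual rationality} if $X_i\succeq_i\emptyset$ for all $i$;
\item \textbf{non-wastefulness} if every cadet who desires a contract at a
branch that is not full is both free and assigned;
\item \textbf{no priority reversal} if there is no claim in which $x$ and $y$
have the same price;
\item \textbf{enforcement of the price responsiveness policy} if there is no
claim in which $x$ and $y$ have different prices.
\end{enumerate}
A mechanism $\varphi$ satisfies one of these axioms if all its outcomes do. It
satisfies
\begin{enumerate}\setcounter{enumi}{4}
\item \textbf{strategy-proofness} if
$\varphi_i(\succ)\succeq_i\varphi_i(\succ_i',\succ_{-i})$ for every profile
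$\succ$, cadet $i$ and admissible report $\succ_i'$.
\end{enumerate}
\end{definition}

These are the \textbf{five axioms}. Two of them need comment.

In GPS, only unassigned cadets may object to an idle position. We give the same
right to cadets who are not free, since otherwise a spare position could simply
be withheld from a class with complete lists. Our axiom is exactly theirs when
all cadets are free. It is also exactly theirs when all must list every branch
and $|I|\ge Q$, since both axioms then say that every branch is full.

The fourth axiom follows the verbal statement in the introduction of GPS. With
two prices it also agrees with their formal definition. With more prices,
Definition 5 of their March 2023 text is weaker: once the cap $q_b^f$ is
reached, it disregards a claim that replaces one increased price by a higher
one. Uniqueness fails under that wording even for free cadets (Appendix
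\ref{app:three}), so we use the verbal version.

\section{The MPCO Mechanism and the Scope of Its Characterization}
\label{sec:main}

\subsection{The Mechanism}

From a set $W$ of contracts at $b$, the \textbf{choice rule} $C_b$ first takes
the $q_b^0$ highest-ranked base-price contracts. It then takes the $q_b^f$
highest-ranked remaining contracts. At either stage it takes all candidates if
there are too few.

The \textbf{MPCO mechanism} $\MP$ works as follows. Fix an order of the cadets.
As long as some cadet has no contract on hold and has an acceptable contract
that she has not offered, the first such cadet offers her best such contract.
Each branch $b$ holds what $C_b$ chooses from all offers it has received. The
contracts held at the end form the outcome.

\subsection{Traps and the Main Theorem}

Fix an allocation $X$. A contract $y\notin X$ at branch $b$ is \textbf{open} if
$X_b+y$ is feasible, or if $X_b-x+y$ is feasible for some $x\in X_b$ that $y$
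outranks. Otherwise $y$ is \textbf{closed}. If $y$ is open and $X_b+y$ is not
feasible, then $y$ \textbf{displaces} the lowest-ranked such $x$. Contracts in
$X$ are neither open nor closed. None of these notions depends on the reports.

Let $i$ be assigned under $X$.
\begin{itemize}
\item Her \textbf{alternatives} are her cheapest open contracts, one for each
branch at which she has an open contract.
\item She is \textbf{captive} if her own branch, together with the branches at
which her base-price contract is closed, does not form a member of $\cL_i$.
Every admissible report of a captive cadet thus accepts an open base-price
contract.
\item An admissible report of hers is \textbf{compatible} with $X$ if $X_i$ is
acceptable and every contract above $X_i$ is closed.
\end{itemize}

\begin{definition}
A \textbf{trap} consists of a profile $\succ$ and a nonempty set $S$ of cadets
assigned under $X=\MP(\succ)$ such that, at $X$,
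\begin{enumerate}[\upshape(T1)]
\item every member of $S$ is captive;
\item every alternative of a member of $S$ displaces the contract of a member of
$S$; and
\item $\MP(\succ_S',\succ_{-S})=X$ whenever all reports in $\succ_S'$ are
compatible with $X$.
\end{enumerate}
\end{definition}

Although (T3) ranges over many reports, it is equivalent to an elimination test
that runs in polynomial time (Lemma \ref{test}).

\begin{example}
Branches $a$ and $b$ have one position each, with $j\,\pi_a\,i$ and
$i\,\pi_b\,j$. Both cadets must list both branches. If $i$ ranks $a$ first and
$j$ ranks $b$ first, MPCO grants both first choices. This profile and
$S=\{i,j\}$ form a trap. When $q_a^f=q_b^f=0$, it is easy to see a second
mechanism that meets the five axioms: always send $i$ to $b$ and $j$ to $a$.
\end{example}

\begin{theorem}\label{main}
In every market, the MPCO mechanism satisfies the five axioms. It is the only
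mechanism that does so if and only if the market has no trap.
\end{theorem}

Given a trap, we build a second mechanism by letting each trapped cadet point to
the cadet whom her favorite open contract displaces. Cadets are moved along a
cycle of pointers only when it is the \emph{only} cycle. Among compatible
reports, whether a cadet lies on such a cycle does not depend on where she
points, and this is what preserves strategy-proofness. Conversely, starting from
any second mechanism, we follow the cadets it harms through a sequence of
changes in reports until they form a trap.

\begin{corollary}\label{positive}
The five axioms characterize the MPCO mechanism in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item every cadet $i$, with at most one exception, has $\{b\}\in\cL_i$ for all
$b\in B$;
\item $|I|<Q$;
\item all branches have the same baseline priority order.
\end{enumerate}
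\end{corollary}

Case (a) contains Theorem 1 of GPS. Cases (b) and (c) allow arbitrary listing
requirements.

\subsection{Related Literature and the Significance of the Main Theorem}

Alcalde and Barber\`a \cite{AB} and Balinski and S\"onmez \cite{BS} characterize
deferred acceptance by stability and strategy-proofness. Hirata and Kasuya
\cite{HK} and Hatfield, Kominers and Westkamp \cite{HKW} extend uniqueness to
matching with contracts. Do\u{g}an, Imamura and Yenmez \cite{DIY} give a general
method for results that, like that of GPS, derive the choice rules together with
the mechanism. These results rely on the freedom to move the outside option up
in a report. Zhang \cite{Z} isolates the role of this freedom.

The closest work without that freedom is by Sirguiado and Torres-Mart\'inez
\cite{ST}. They study one-to-one markets without prices. They show that
uniqueness holds for one side exactly when at most one of its members lacks an
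outside option, or when it is outnumbered by the agents without outside options
on the other side. Thus it was known that uniqueness can fail, and cases (a) and
(b) of Corollary \ref{positive} are counterparts of their two conditions. The
idea behind (b), that an underdemanded school can act as an outside option, also
appears in Kesten and Kurino \cite{KK}.

A condition that counts agents cannot distinguish one priority structure from
another. The theorem of GPS, however, concerns \emph{given} priorities and price
policies, and Theorem \ref{main} answers the question at that level. The
distinction matters. Markets with the same cadets, capacities and admissible
reports can fall on opposite sides of the boundary, and Theorem \ref{hard} shows
that the price policies alone can make the boundary hard to locate.

Several tools are borrowed. Lemmas \ref{basic} and \ref{compare} adapt standard
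arguments of Hatfield and Milgrom \cite{HM}. The truncation step for free cadets
follows \cite{HK} and GPS. Our cycles of pointers are versions of the rotations
of Irving and Leather \cite{IL}, and Lemma \ref{test} adapts the stable
improvement cycles of Erdil and Ergin \cite{EE}.

\section{Application to Compulsory Markets}\label{sec:wp}

Call a market \textbf{compulsory} if $\cL_i=\{B\}$ for all $i$ and $|I|=Q$. This
is our model of West Point: every cadet is placed, every position is filled, and
only increased prices can be refused.

\subsection{Branch-Specific Priorities}

\begin{corollary}\label{wp}
Consider a compulsory market.
\begin{enumerate}[\upshape(a)]
\item If no cadet has the lowest baseline priority at every branch, then a
mechanism other than MPCO satisfies the five axioms, whatever the caps and price
responsiveness policies.
\item If $q_b^f\le1$ for all $b$, then the five axioms characterize MPCO if and
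only if some cadet has the lowest baseline priority at every branch.
\end{enumerate}
\end{corollary}

Through the Class of 2019, all branches used a single order of merit, so
Corollary \ref{positive}(c) applies. Branch-specific ratings entered the
priorities with the Class of 2020. In the compulsory model, uniqueness is then
lost as soon as two branches disagree about who comes last.

\subsection{Restoring the Characterization}

\begin{definition}
A mechanism creates \textbf{no artificial scarcity} if, at each of its outcomes,
there is a branch at which no contract is desired.
\end{definition}

With enough positions for all cadets, it is hard to justify a waiting list at
every branch. The axiom excludes only that extreme.

\begin{theorem}\label{repair}
Consider any market with $|I|\le Q$. A mechanism satisfies the five axioms and
creates no artificial scarcity if and only if it is the MPCO mechanism.
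\end{theorem}

\subsection{The Effect of Prices}

The simple test in Corollary \ref{wp}(b) breaks down once branches have two
flexible-price positions. A cadet who is last everywhere can then pay to move
above another cadet, who takes her place at the margin.

For the next result, the orders $\pi_b$ and $\omega_b$ are given explicitly, and
membership in each $\cL_i$ is testable in polynomial time.

\begin{theorem}\label{hard}
Deciding whether the five axioms characterize the MPCO mechanism in a given
market is coNP-complete. It remains so for compulsory markets with two prices,
two positions per branch, and a cadet who is last at every branch.
\end{theorem}

\section{Conclusion}\label{sec:end}

Requiring cadets to list branches takes nothing away from the properties of
MPCO, but it can admit rival mechanisms, and it does so exactly when the market
has a trap. Every rival is weakly worse for every cadet at every profile (Lemma
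\ref{basic}). When positions suffice for all, ruling out artificial scarcity
eliminates the rivals. When $|I|>Q$, Theorem \ref{main} still decides
uniqueness, but we offer no comparable remedy, since complete lists then make
scarcity at every branch unavoidable.

\appendix

\section{Appendix: Main Characterization Result}

\subsection{Choice Rules and Stable Allocations}

The set $C_b(W)$ is always feasible, and it equals $W$ if $W$ is feasible. For
$W\subseteq W'$ we have:
\begin{enumerate}[(C1)]
\item a contract rejected from $W$ is rejected from $W'$;
\item $|C_b(W)|\le|C_b(W')|$;
\item if $C_b(W')\subseteq W$, then $C_b(W)=C_b(W')$.
\end{enumerate}
Property (C1) holds because the candidates at each stage only grow with $W$.
Property (C2) holds because $|C_b(W)|=\min\{q_b,\,w^0+q_b^f,\,|W|\}$, where
$w^0$ counts the base-price contracts in $W$. Together they give (C3).

Suppose that $H$ is feasible and $W=H+y$ is not. There are two cases.
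\begin{enumerate}[(i)]
\item $W$ has $q_b^f+1$ increased-price contracts. Then it has at most $q_b^0$
base-price contracts, and $C_b$ rejects just the lowest-ranked increased-price
contract.
\item $W$ has at most $q_b^f$ increased-price contracts. Then $|W|=q_b+1$, at
least $q_b^0+1$ of its contracts have the base price, and $C_b$ rejects just the
lowest-ranked contract.
\end{enumerate}
Hence $y\notin X$ is open at $X$ if and only if $y\in C_b(X_b+y)$, and it
displaces $x$ if and only if $C_b(X_b+y)=X_b-x+y$. By (C1) and (C3),
\begin{equation}\label{closed}
C_b(X_b\cup W)=X_b\iff\text{every contract in $W\setminus X_b$ is closed at $X$.}
\end{equation}

The choice rule of GPS differs from $C_b$ in one respect. Before its second
stage it discards the contracts of cadets already chosen, and all but the most
expensive contract of every other cadet. During the offer procedure, (C1)
implies that $C_b$ rejects all but the latest offer of each cadet. So the
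discarded contracts would not have been chosen at the second stage, and the two
rules define the same mechanism. We use one external result: the cumulative
offer mechanism is strategy-proof under slot-specific priorities \cite[Theorem
3]{KS}. As GPS observe, MPCO is such a mechanism. It remains strategy-proof when
reports are restricted.

Call $X$ \textbf{stable} if it is individually rational and every desired
contract is closed. Let $A_b(X)$ consist of $X_b$ and the contracts at $b$
desired at $X$. By \eqref{closed}, an individually rational $X$ is stable if and
only if $C_b(A_b(X))=X_b$ for all $b$.

\begin{lemma}\label{basic}
Fix a profile.
\begin{enumerate}[\upshape(a)]
\item An allocation is stable if and only if it is individually rational, admits
no claim, and fills every branch at which a contract is desired.
\item $\MP(\succ)$ is stable, and $\MP(\succ)\succeq Y$ for every individually
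rational $Y$ that admits no claim.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A claim involves a desired open contract. A cadet who desires a contract at
a branch that is not full also desires her base-price contract there, which is
open. This proves necessity. Conversely, suppose that a desired contract $y$ at
a full branch is open. It can then replace a contract $x$ that it outranks. If
both belonged to the same cadet, $y$ would be cheaper than $x$ and so would not
outrank it. Hence there is a claim.

(b) The offers received by $b$ form the set $A_b(\MP(\succ))$, which gives
stability. By (C1) and (C3), a branch that holds $H$ and receives $y$ goes on to
hold $C_b(W)$, where $W=H+y$. Suppose that $x$ is the first contract of $Y$ to
be rejected, and that it is rejected from this set $W$. The contracts in $W$
belong to distinct cadets. Those outside $Y$ are desired at $Y$, since no
contract of $Y$ was rejected earlier.

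In case (i), choose an increased-price $x'\in W\setminus Y$. In case (ii),
choose any $x'\in W\setminus Y$ if $Y_b$ has fewer than $q_b^f$ increased-price
contracts. Otherwise $Y_b$ has at most $q_b^0$ base-price contracts, and we
choose a base-price $x'\in W\setminus Y$. In each case $x'$ outranks $x$ and
$Y_b-x+x'$ is feasible, so $Y$ admits a claim. Thus no contract of $Y$ is ever
rejected, and $\MP(\succ)\succeq Y$.
\end{proof}

\begin{lemma}\label{compare}
Let $X$ and $Y$ be stable at the same profile, with $X\succeq Y$.
\begin{enumerate}[\upshape(a)]
\item The same cadets are assigned under both, and $|X_b|=|Y_b|$ for all $b$.
\item Every contract in $Y\setminus X$ is open at $X$.
\item If $y\in A_b(Y)$ is open at $X$, then at $X$ it displaces a contract, and
that contract is not in $Y$.
\item If $X\ne Y$, then fewer contracts are closed at $X$ than at $Y$.
\end{enumerate}
\end{lemma}

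\begin{proof}
Since $A_b(X)\subseteq A_b(Y)$, (C2) gives $|X_b|\le|Y_b|$. Every cadet assigned
under $Y$ is assigned under $X$, so (a) follows. For $y\in A_b(Y)$ we have
$X_b+y\subseteq A_b(Y)$, and (C1) gives (b). In (c), we have
$|C_b(X_b+y)|\le|Y_b|=|X_b|$, so $y$ displaces a contract. By (C1) that contract
is rejected from $A_b(Y)$.

For (d), let $y$ at $b$ be closed at $X$. By (C1) it is rejected from
$A_b(Y)+y$. By (C3) the choice from that set is $Y_b$, so $y$ is closed at $Y$
by \eqref{closed}. In addition, a contract in $X\setminus Y$ is desired at $Y$,
hence closed at $Y$, but it is not closed at $X$.
\end{proof}

The \textbf{head} of a cadet's report is the part weakly above her MPCO
assignment, and the \textbf{tail} is the rest. Changing tails does not change
the run of the offer procedure. An assigned cadet \textbf{promotes} a contract
$y$ in her tail by starting her tail with the cheaper versions of $y$ that are
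not in her head, followed by $y$, and putting $\emptyset$ last. The new report
is admissible. If $y$ is an alternative, it becomes her favorite open contract.

\subsection{Proof of Theorem \ref{main}}

MPCO is strategy-proof, and Lemma \ref{basic} gives the other four axioms. Two
lemmas establish the equivalence.

\begin{lemma}\label{suff}
If the market has a trap, then a mechanism other than MPCO satisfies the five
axioms.
\end{lemma}

\begin{proof}
Let $(\succ^*,S)$ be a trap and $X=\MP(\succ^*)$. Throughout, ``open'',
``closed'' and ``compatible'' refer to $X$. Form the \emph{displacement graph}
on the assigned cadets, with an arc $i\to k$ if an alternative of $i$ displaces
$X_k$. No arc leaves $S$. Replace $S$ by a strongly connected component inside
it that no arc leaves. This preserves (T1)--(T3).

For any admissible report of $i\in S$, let $y_i$ be her favorite open contract.
By (T1) it exists and is acceptable. It is an alternative, so it displaces the
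contract of some $f(i)\in S$. Note that $f(i)$ depends only on the report of
$i$. To \emph{execute} a cycle $K$ of $f$, possibly a loop, is to replace $X_i$
by $y_i$ in $X$ for all $i\in K$.

Call a profile \emph{regular} if cadets outside $S$ report as in $\succ^*$ and
all reports of $S$ are compatible. At a regular profile where $f$ has exactly
one cycle, let $\psi$ execute that cycle. At every other profile let $\psi$
agree with $\MP$.

\smallskip\noindent\emph{The first four axioms.}
Let $Y$ result from executing a cycle $K$. We show that $Y$ is a stable
allocation, assuming only that each $i\notin K$ has $X_i\succeq_i\emptyset$ and
desires only closed contracts. Individual rationality is clear.

At branch $b$, let $E$ and $L$ be the entering and leaving contracts.
Displacement is a bijection from $E$ to $L$, so $|Y_b|=|X_b|$. Let $W$ consist
of $X_b\cup E$ and all closed contracts at $b$. By (C1), $C_b$ rejects from $W$
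all closed contracts and all of $L$. Thus $C_b(W)\subseteq Y_b$, and (C2) gives
equality. In particular, $Y_b$ is feasible. A cadet $i\in K$ desires at $Y$ only
closed contracts and possibly $X_i$. Hence $Y_b\subseteq A_b(Y)\subseteq W$, and
(C3) gives stability.

\smallskip\noindent\emph{Strategy-proofness.}
Fix $i$ and the reports of the others. Suppose first that no report puts $i$ on
a cycle executed by $\psi$. By (T3), she then receives her MPCO assignment at
every report, so she cannot manipulate.

Otherwise $i\in S$, the other reports are as in a regular profile, and iterating
$f$ from any other member of $S$ leads to $i$. Whatever $i$ reports, $f$ then
has exactly one cycle, and it contains $i$. We claim that she always receives
$y_i$. As $y_i$ is her favorite in a set that does not depend on her report,
this rules out manipulation.

If her report is compatible, the claim holds by definition. If not, then either
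$X_i$ is unacceptable or some open contract is above it. In both cases
$y_i\succ_i X_i$, and she receives her MPCO assignment $x$. Executing the cycle
would give a stable allocation, so $x\succeq_i y_i$ by Lemma \ref{basic}.

Suppose that $x\succ_i y_i$. Then $x$ and all contracts above it are closed. The
cheaper versions of $X_i$ are closed too, since $X$ is stable at $\succ^*$. Let
her tail below $x$ start with those not yet ranked, followed by $X_i$, with
$\emptyset$ last. MPCO still gives her $x$, but the profile is now regular. This
contradicts (T3).

\smallskip\noindent\emph{Distinctness.}
Fix $r\in S$. For every other $i\in S$, choose the first arc of a shortest path
from $i$ to $r$. For $r$, choose any outgoing arc. Starting from $\succ^*$, let
each member of $S$ promote an alternative that yields her chosen arc. The
resulting profile is regular and $f$ has exactly one cycle. There $\psi$ differs
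from the MPCO outcome $X$.
\end{proof}

\begin{lemma}\label{nec}
If a mechanism $\varphi\ne\MP$ satisfies the five axioms, then the market has a
trap.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, $\MP(\succ)\succeq\varphi(\succ)$ at every profile. Call
$i$ a \emph{loser} at $\succ$ if her two assignments differ. A loser is assigned
under MPCO. She remains a loser after any admissible change of her tail, since
otherwise that change would be a profitable manipulation of $\varphi$.

Among the MPCO outcomes of profiles with a loser, let $X$ have the fewest closed
contracts. Among profiles with a loser and MPCO outcome $X$, take one that
minimizes the total number of contracts acceptable to free cadets. Let $\cP$ be
the set of profiles that have a loser, have MPCO outcome $X$, and have these
same reports of free cadets. Again ``open'', ``closed'' and ``compatible'' refer
to $X$.

\smallskip\noindent\textbf{Step 1.}
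\emph{At every profile in $\cP$, the outcome $Y$ of $\varphi$ is stable, each
loser receives an open contract, and no loser is free.}

A free loser could put $\emptyset$ directly below her contract in $X$ and remain
a loser. By minimality she has no acceptable contract in her tail, so she is
unassigned under $Y$. Non-wastefulness therefore implies that no loser desires,
at $Y$, a contract at a branch that is not full under $Y$.

Suppose that another cadet desires a contract at such a branch $b$. She desires
it at $X$ too, so $b$ is full under $X$. Some contract of $X_b$ is thus missing
from $Y$. Its owner is a loser and desires it at $Y$, a contradiction. By Lemma
\ref{basic}(a), $Y$ is stable. By Lemma \ref{compare}(a) and (b), every loser
receives an open contract. In particular she is assigned, and so she is not
free.

It follows that an admissible change of a loser's tail keeps the profile in
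$\cP$.

\smallskip\noindent\textbf{Step 2.}
\emph{Let $i$ be a loser at a profile in $\cP$. Then:}
\begin{enumerate}[(a)]
\item \emph{She is captive.}
\item \emph{Each alternative $y$ of hers displaces a contract, whose owner is a
loser after $i$ promotes $y$.}
\item \emph{If she switches to any compatible report, the profile stays in $\cP$
and she remains a loser.}
\end{enumerate}

For (a), suppose that she is not captive. She can then accept, below $X_i$, only
her remaining closed base-price contracts. Now none of her open contracts is
acceptable, although she receives one by Step 1. This violates individual
rationality.

For (b), after the promotion she receives an open contract, and she weakly
prefers $y$ to it. Lemma \ref{compare}(c) applies.

For (c), let $x$ be her assignment under $\varphi$ at the new report $\succ_i'$,
and suppose that $x\succeq_i'X_i$. If $x$ is in her old head, the switch is a
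profitable manipulation. Otherwise $x\succ_i'X_i$, so $x$ and its cheaper
versions are closed. Let her promote $x$ in her old report. She then receives an
open contract, which she ranks below $x$, so switching to $\succ_i'$ is again
profitable. Hence $X_i\succ_i'x$.

Since $X$ is stable at the new profile, the new MPCO outcome $X'$ satisfies
$X'\succeq X$ there. So $i$ is still a loser. Lemma \ref{compare}(d) and the
choice of $X$ now give $X'=X$.

\smallskip\noindent\textbf{Step 3.} \emph{Construction of the trap.}

By Step 2(b), any cadet reachable from a loser in the displacement graph of $X$
can be made a loser by changing the tails of cadets along the path. We can
therefore find a profile $\succ^*\in\cP$ with a loser in a strongly connected
component $S$ that no arc leaves. From any profile in $\cP$ with a loser in $S$,
tail changes within $S$ can make any chosen member of $S$ a loser. Steps 2(a)
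and 2(b) then give (T1) and (T2).

For (T3), let $\succ_S'$ consist of compatible reports. Start from $\succ^*$ and
treat the members $k$ of $S$ in turn. First make $k$ a loser by tail changes
within $S$, and then switch her to $\succ_k'$. By Step 2(c), the profile stays
in $\cP$ and has a loser in $S$. Tail changes do not affect heads, so the final
profile has the same heads as $(\succ_S',\succ^*_{-S})$. Hence
$\MP(\succ_S',\succ^*_{-S})=X$.
\end{proof}

This completes the proof of Theorem \ref{main}. \qed

\subsection{The Enforcement Axiom with Three Prices}\label{app:three}

Take one branch with $q_b=q_b^f=1$, two free cadets, and prices $t^0<t^1<t^2$.
Let a higher price always outrank a lower one. Consider the mechanism that
deletes $t^2$ from both reports and then runs MPCO. It inherits individual
rationality, non-wastefulness and strategy-proofness from the two-price market,
and it admits no claim involving only $t^0$ and $t^1$.

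If the position is held at $t^0$, the other cadet does not accept $t^1$, and
hence does not accept $t^2$. If it is held at $t^1$, the cap is reached, so
Definition 5 of GPS disregards any claim at $t^2$. The mechanism therefore meets
all their formal definitions. It differs from MPCO when both cadets accept all
three prices, since MPCO then charges $t^2$.

\section{Appendix: Remaining Proofs}

\subsection{Proofs of Corollaries \ref{positive} and \ref{wp}}

In a trap, each $i\in S$ has an open base-price contract at some branch $b$
other than her own. It displaces, and so outranks, a contract $(k,b,t)$ with
$k\in S$. It then also outranks $(k,b,t^0)$. Hence
\begin{equation}\label{obs}
\text{for each $i\in S$ there is $k\in S$ at another branch $b$ with }
i\;\pi_b\;k.
\end{equation}
In particular, for every branch, some member of $S$ is assigned elsewhere.

\begin{proof}[Proof of Corollary \ref{positive}]
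In case (a), at most one cadet is captive, whereas \eqref{obs} needs two. In
case (b), some branch is not full. A member of $S$ assigned elsewhere has an
alternative there that displaces nothing, contrary to (T2). In case (c), the
lowest-priority member of $S$ violates \eqref{obs}. So there is no trap.
\end{proof}

In a compulsory market, every stable allocation assigns all cadets and fills all
branches. A cadet is captive exactly when she has an open base-price contract at
another branch.

\begin{proof}[Proof of Corollary \ref{wp}]
(a) Order the branches as $b_1,b_2,\dots$ so that $b_1$ and $b_2$ have different
last cadets. Let $m_r$ be the lowest-priority cadet at $b_r$ in
$I\setminus\{m_1,\dots,m_{r-1}\}$, and let $S$ consist of these cadets. Let $X$
assign $m_r$ to $b_r$ and fill the other positions arbitrarily, all at the base
price. Let every cadet rank her contract in $X$ first.

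Cadet $m_r$ holds the lowest-ranked contract in $X_{b_r}$, and every open
contract there displaces hers. This is (T2). The base-price contract of $m_r$ is
open at each $b_s$ with $s<r$, and that of $m_1$ is open at $b_2$. This gives
(T1).

For (T3), take compatible reports of $S$ and let $X'$ be the MPCO outcome. Since
$X$ is stable, $X'\succeq X$, so only members of $S$ can move. Suppose that some
do, and let $m_r$ be the mover with the largest index. At $X$ she desires her
base-price contract at her new branch $b_s$. That contract is therefore closed,
so $s>r$. But then all occupants of the full branch $b_s$ stay, a contradiction.

(b) In view of (a), suppose that $z$ is last at every branch and that there is a
trap. By \eqref{obs}, $z\notin S$. Let $X_z=(z,b,t)$, and take $i\in S$ assigned
elsewhere. If $t=t^0$, then $(i,b,t^0)$ is an alternative that displaces $X_z$,
contrary to (T2).

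So $t>t^0$ and $q_b^f=1$. As $(i,b,t)$ is open, $i$ has an alternative at $b$.
By (T2), some $v\in S$ is assigned to $b$, necessarily at the base price. The
contract $(v,b,t)$ is open, so $v$ has an alternative at $b$ at an increased
price. It can displace only $X_z$, again contrary to (T2).
\end{proof}

\subsection{Proof of Theorem \ref{repair}}

\emph{MPCO creates no artificial scarcity.} If some branch is not full, apply
Lemma \ref{basic}(a). Otherwise $|I|=Q$ and everyone is assigned. The last offer
then causes no rejection, so the branch $b$ that receives it was not yet full.
Up to its first rejection a branch receives only base-price offers. It is
therefore full at that rejection, and it stays full by (C2). Thus $b$ never
rejects an offer, and no contract at $b$ is desired.

\emph{Uniqueness.} Let $\varphi\ne\MP$ satisfy the five axioms, and take $X$ and
$\cP$ from the proof of Lemma \ref{nec}. Arrange the branches on a circle. The
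\emph{circular tail} of a cadet consists of the base-price contracts outside her
head, in clockwise order from her branch under $X$, followed by $\emptyset$ and
then her other contracts. The resulting report lists every branch, so it is
admissible.

Start in $\cP$. As long as some loser has not been given her circular tail, give
it to her. This ends at a profile in $\cP$ at which every loser has a circular
tail. Let $Y$ be the outcome of $\varphi$ there.

By Step 1, each loser receives a base-price contract at a new branch. At $Y$ she
desires her base-price contract at every branch on the clockwise arc from her
old branch, inclusive, to her new branch, exclusive. By Lemma \ref{compare}(a),
every branch that a loser enters is also left by a loser. So the moves contain a
directed cycle, and the arcs of that cycle cover the circle. A contract is
therefore desired at every branch, and $\varphi$ creates artificial scarcity.
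\qed

\subsection{Proof of Theorem \ref{hard}}

By Theorem \ref{main}, we must show that the existence of a trap is NP-complete.

\paragraph{Verifying a trap.}
Given $(\succ,S)$, we can compute $X=\MP(\succ)$ and check (T1) and (T2) in
polynomial time. It remains to check (T3).

For a set $U$ of assigned cadets, define a profile $\succ^U$ as follows. Cadets
outside $S$ report as in $\succ$. A cadet $i\in S\cap U$ puts above $X_i$
exactly the closed contracts whose cheaper versions are all closed. A cadet
$i\in S\setminus U$ puts above $X_i$ only its cheaper versions. Both put
$\emptyset$ last. These are the largest and the smallest sets of contracts that
a compatible report can desire.

Let $A_b^U$ be $A_b(X)$ at $\succ^U$, and let $k\in U$ be assigned to $b$. By
(C1) and (C2), $C_b(A_b^U-X_k)$ consists of $X_b-X_k$ and at most one further
contract. Call that contract the \emph{successor} of $k$.

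The \emph{elimination test} starts with $U$ equal to the set of assigned cadets.
It repeatedly deletes a cadet who has no successor, or whose successor belongs
to a cadet outside $U$. Successors are recomputed after each deletion.

\begin{lemma}\label{test}
Condition {\upshape(T3)} holds if and only if the test ends with $U$ empty.
\end{lemma}

\begin{proof}
Suppose that the test stops at $U\ne\emptyset$. Map each $k\in U$ to the owner
of her successor, and take a cycle of this map. Let $X'$ replace the contracts
of the cadets on the cycle by their successors. These cadets all gain at
$\succ^U$. Let $L$ be the set of contracts given up at $b$. By (C1) and (C2),
$C_b(A_b^U\setminus L)=X_b'$. Also $A_b(X')\subseteq A_b^U\setminus L$. So $X'$
is a stable allocation at $\succ^U$. Lemma \ref{basic} gives $\MP(\succ^U)\ne
X$, and (T3) fails.

Conversely, suppose that the test empties $U$, but that compatible reports of
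$S$ give a profile $\succ'$ with MPCO outcome $X'\ne X$. Both allocations are
stable at $\succ'$, and $X'\succeq X$. By Lemma \ref{compare}(a), all cadets who
move are assigned under $X$. Let $k$ be the first mover to be deleted, let $b$
be her branch under $X$, and take $U$ just before her deletion. Then $U$
contains all movers.

Put $A=A_b^U$, and let $A'$ be $A_b(X')$ at $\succ'$. Note that $X_k\notin A'$.
By \eqref{closed}, $C_b(A\cup A')=X_b$. By (C2), $C_b((A\cup A')-X_k)$ has at
least $|X_b'|=|X_b|$ elements, so it contains some $y\notin X_b$. Let $j$ own
$y$. We claim that $j\notin U$ and $y\in A'$.

If $y\notin A$, then $y\in A'$, and $y$ is desired at $X$ under $\succ'$ but not
under $\succ^U$. This forces $j\in S\setminus U$. If $y\in A$, then by (C1) it
is the successor of $k$, so $j\notin U$. Hence $j$ also desires $y$ at $X$ under
$\succ'$. As she does not move, $y\in A'$.

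Now (C1) gives $y\in C_b(A')=X_b'$. So $j$ is a mover outside $U$, a
contradiction.
\end{proof}

\paragraph{The reduction.}
The following problem, Numerical Matching with Target Sums, is NP-complete
\cite[Problem SP17]{GJ}. Given positive integers $\alpha_k,\beta_k,\gamma_k$ for
$k=1,\dots,m$, are there permutations $\sigma,\tau$ with
$\alpha_k+\beta_{\sigma(k)}=\gamma_{\tau(k)}$ for all $k$? We may assume that
$\sum\alpha_k+\sum\beta_k=\sum\gamma_k$. The equations are then equivalent to
\begin{equation}\label{sum}
\alpha_k+\beta_{\sigma(k)}\le\gamma_{\tau(k)}\qquad\text{for all }k.
\end{equation}
Sort so that $\beta_1\ge\dots\ge\beta_m$ and $\gamma_1\ge\dots\ge\gamma_m$.

We build a compulsory market with prices $t^0,t^1$. The branches are
$d,b_0,\dots,b_m$, each with two positions. Let $q_d^f=0$, and let all other
caps be $2$. The cadets are $u,w,v_0,\dots,v_m$, called \emph{upper}, and
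$z_0,\dots,z_m$, called \emph{lower}. Every baseline order ends with
$z_0,\dots,z_m$, and begins as follows:
\[
\begin{array}{ll}
d: & w,\ v_0,\ v_1,\dots,v_m,\ u;\\
b_0: & u,\ v_1,\dots,v_m,\ v_0,\ w;\\
b_k\ (k\ge1): & u,\ w,\ v_0,\ v_1,\dots,v_m.
\end{array}
\]
The policy at $d$ is arbitrary. At the other branches, the increased-price
contracts of upper cadets come first, and the base-price contracts of lower
cadets come last. The two remaining sequences are merged as follows.
\begin{itemize}
\item At $b_0$, $(z_0,t^1)$ is directly above $(v_0,t^0)$, and $(z_\ell,t^1)$ is
below $(w,t^0)$ for $\ell\ge1$.
\item At $b_k$ with $k\ge1$, $(z_0,t^1)$ is directly below $(v_0,t^0)$. For
$j,\ell\ge1$, $(z_\ell,t^1)$ is above $(v_j,t^0)$ if and only if
$\alpha_k+\beta_j\le\gamma_\ell$. The sorting makes this a consistent merge.
\end{itemize}
At a full branch of this market, every open contract displaces the lower-ranked
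of the two contracts held.

\paragraph{A trap yields a solution.}
By \eqref{obs}, $S$ contains no lower cadet. Let a lower cadet $z$ hold
$(z,b,t)$, and take $i\in S$ assigned elsewhere. Since $(i,b,t)$ is open, $i$
has an alternative at $b$. By (T2), the other occupant of $b$ is an upper cadet
whose contract is outranked by that of $z$. So $z$ pays $t^1$, the upper cadet
pays $t^0$, and $b\ne d$.

Each of $b_0,\dots,b_m$ therefore holds exactly one lower cadet. At $b_0$ it
must be $z_0$. Each $b_k$ with $k\ge1$ then holds some $z_{\tau(k)}$ and
$v_{\sigma(k)}$ with $\sigma(k),\tau(k)\ge1$, and \eqref{sum} holds.

\paragraph{A solution yields a trap.}
Put $\sigma(0)=\tau(0)=0$. Let $X$ assign $u$ and $w$ to $d$. For $k=0,\dots,m$,
let it assign to $b_k$ cadet $v_{\sigma(k)}$ at $t^0$ and cadet $z_{\tau(k)}$ at
$t^1$. Let $S=\{u,v_0,\dots,v_m\}$, and let its members rank their contracts in
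$X$ first. The other reports begin as follows:
\[
\begin{array}{ll}
w: & (b_0,t^0),\ (d,t^0);\\
z_0: & (b_1,t^0),\dots,(b_m,t^0),\ (b_0,t^0),\ (b_0,t^1);\\
z_{\tau(k)}\ (k\ge1): & (b_k,t^0),\ (b_k,t^1).
\end{array}
\]
All desired contracts are closed, so $X$ is stable. A member of $S$ holds the
lower-ranked contract at every branch, which gives (T2). The base-price contract
of each member of $S$ is open or held at both $d$ and $b_0$, which gives (T1).

Finally, take any compatible reports of $S$, and let $X'\succeq X$ be the MPCO
outcome. We show that $X'=X$. This proves (T3), and also that $X$ is the MPCO
outcome of the profile above. Every contract in $X'\setminus X$ is desired at
$X$.
\begin{enumerate}
\item No contract at $d$ is desired at $X$, so $X_d'=X_d$.
\item At $b_0$, only the base-price contracts of $w$ and $z_0$ are desired.
Cadet $w$ stays at $d$ and still desires hers, which outranks that of $z_0$.
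Stability of $X'$ gives $X_{b_0}'=X_{b_0}$.
\item For $k\ge1$, cadet $z_0$ thus still desires $(z_0,b_k,t^0)$. This outranks
the only contract that $z_{\tau(k)}$ desires. So no lower cadet moves.
\item Suppose that some $v_j$ with $j\ge1$ moves, and take the least such $j$.
She moves to a branch $b_k$, $k\ge1$, at which her base-price contract is closed
at $X$. Hence $\sigma(k)<j$. But then both occupants of $b_k$ stay, a
contradiction.
\end{enumerate}
The market therefore has a trap if and only if \eqref{sum} has a solution. Cadet
$z_m$ is last at every branch, so the proof is complete. \qed

\end{document}
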